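\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title[Root systems and pointless del Pezzo surfaces]{Root systems and pointless del Pezzo surfaces of degree $8$}
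\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.\,Trepalin proved that over a perfect field a pointless del Pezzo surface of degree $8$ and Picard number $1$ is the only minimal surface in its birational class. We give a short proof that uses neither Sarkisov links nor the Noether--Fano inequality. It rests on the uniqueness of the decomposition of a root system into irreducible components. We also recover the list of minimal models for Picard number $2$ and the criterion for birational rigidity.
\end{abstract}

\maketitle

\section{Introduction}

We work over a perfect field $\ka$. A smooth quadric surface with a $\ka$-point is rational, so its function field says nothing about its isomorphism class. Pointless quadrics behave in the opposite way: two of them are birationally equivalent only when they are isomorphic. For $\operatorname{char}\ka\neq 2$ this was shown by J.-L.\,Colliot-Th\'el\`ene (see \cite[Theorem 1.1]{Tr22}, and compare the earlier work \cite{Wad75} on quadratic forms).

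Quadrics are examples of \emph{del Pezzo surfaces}, that is, of smooth projective surfaces $X$ with $-K_X$ ample, and their \emph{degree} $K_X^2$ is $8$. A surface is \emph{minimal} if it has no birational morphisms to smooth projective surfaces other than isomorphisms. Our purpose is to give a simple proof of the following theorem, which is the main result of Trepalin's paper \cite{Tr22}.

\begin{theorem}[{\cite[Theorem 1.6]{Tr22}}]
\label{rho1}
Suppose that $X$ is a del Pezzo surface of degree $8$ over a perfect field $\ka$, with $X(\ka)=\varnothing$ and $\rho(X)=1$. If $Y$ is a minimal surface birationally equivalent to $X$, then $Y\cong X$.
\end{theorem}

The proof in \cite{Tr22} factors a birational map into Sarkisov links and uses Iskovskikh's classification of links \cite{Isk96}. The links centred at points of degree $6$, $4$ and $2$ are treated separately. In the last case one has to follow a hexagon of $(-1)$-curves along an arbitrary chain of elementary transformations of conic bundles. More recently Elagin, Schneider and Shinder \cite{ESS25} classified a larger class of surfaces up to birational equivalence by means of derived categories. Their invariants are also constructed by checking the links one by one.

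We replace all of this by one observation. For a geometrically rational surface $S$, consider the classes of square $-2$ in $\Pic(\overline S)$ that are orthogonal to every Galois-invariant class. They form a finite root system $\Phi(S)$. \emph{Blowing up a closed point of degree $d$ adds to $\Phi(S)$ a component of type $\tA_{d-1}$ and changes nothing else.} In the situation of Theorem~\ref{rho1} all closed points have even degree. So $\Phi(Y)$ has no components of type $\tA_2$, $\tD_n$ or $\tE_n$, which forces $K_Y^2=8$. The roots of $X$ itself cannot come from a blowup, so they survive on $Y$. Hence the rulings of $X$ and of $Y$ are defined over the same quadratic extension. It remains to compare two conics over that extension.

The same argument gives the other two theorems of \cite{Tr22}. Write $b(C)\in\Br(\ka)$ for the class of a conic $C$. A conic with class $b(C_1)+b(C_2)$, if there is one, is called the \emph{Brauer product} of $C_1$ and $C_2$.

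\begin{theorem}[{\cite[Theorem 1.5]{Tr22}, cf. \cite{Kol05}}]
\label{rho2}
Suppose that $X$ is a del Pezzo surface of degree $8$ with $X(\ka)=\varnothing$ and $\rho(X)=2$. Then one of the following holds.
\begin{enumerate}
\item One has $X\cong C_1\times C_2$ for non-trivial conics $C_1\not\cong C_2$. If these have a Brauer product $C_3$, the minimal surfaces in the birational class of $X$ are $C_1\times C_2$, $C_1\times C_3$ and $C_2\times C_3$. If they do not, $X$ is the only one.
\item One has $X\cong C\times C$ or $X\cong C\times\Pro^1$ for a non-trivial conic $C$. The minimal surfaces in the birational class of $X$ are $C\times C$, $C\times\Pro^1$ and, for each even $n>0$, the unique form of $\F_n$ that is a conic bundle over $C$.
\end{enumerate}
\end{theorem}

By a \emph{Mori fibre space} we mean a del Pezzo surface with $\rho=1$ or a conic bundle over a conic with $\rho=2$. As in \cite{Tr22}, we call it \emph{birationally rigid} if it is isomorphic, as a surface, to every Mori fibre space in its birational class. The \emph{index} $I(S)$ is the greatest common divisor of the degrees of the closed points of $S$. The \emph{Amitsur subgroup} $\Am(S)$ is the kernel of $\Br(\ka)\to\Br(\ka(S))$.

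\begin{theorem}[{\cite[Theorem 1.7]{Tr22}}]
\label{rigid}
For a del Pezzo surface $X$ of degree $8$ these conditions are equivalent:
\begin{itemize}
\item[(a)] $I(X)=4$;
\item[(b)] $X$ has no closed point of degree at most $2$;
\item[(c)] some element of $\Am(X)$ is not the class of a conic;
\item[(d)] $X$ is birationally rigid.
\end{itemize}
\end{theorem}

In \cite{Tr22} condition (b) mentions degree $2$ only. This makes a difference only when $\ka$ has no quadratic extensions, and in that case degree $1$ has to be included.

Let us say what is borrowed. Studying the Galois module $\Pic(\overline S)$ up to the summands produced by blowups is an idea of Manin \cite{Man86}; here we also keep track of the intersection form. The root systems of del Pezzo surfaces and of conic bundles are classical. Cancelling the contributions of blowups by a unique decomposition theorem imitates the argument of Clemens and Griffiths \cite{CG72} for threefolds. The centres of the blowups in a birational map of surfaces were studied, by means of links, in \cite{LSZ20}. Birationally equivalent forms of $\Pro^1\times\Pro^1$ were compared through the Galois action on the Picard group and through Brauer classes by Auel and Bernardara \cite{AB18}. Our last step, the comparison of two conics, is the argument of \cite[Theorem 2.9]{Tr22}, and the use of a Severi--Brauer threefold in Theorem~\ref{rigid} also follows \cite{Tr22}. Both are written out in full below. What we have not found in the literature is Proposition~\ref{key} and its use in place of the Sarkisov program.

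The paper is organized in the following way. Section~2 collects the standard facts that we need. In Section~3 we study the root system $\Phi(S)$. In Section~4 we prove Theorem~\ref{rho1}. Section~5, which is not needed for that proof, contains the proofs of Theorems~\ref{rho2} and~\ref{rigid}.

\begin{notation}
All surfaces are smooth, projective and geometrically rational. All conics are smooth, and a conic is \emph{trivial} if it is isomorphic to $\Pro^1$. For $\ka\subset\KK\subset\kka$ we put $G_{\KK}=\Gal(\kka/\KK)$. We write $\overline S=S\otimes\kka$. The Picard number $\rho(S)$ is the rank of $\Pic(S)$, or equivalently of $\Pic(\overline S)^{G_\ka}$. Birational equivalence is denoted by $\approx$, Weil restriction by $R_{\LL/\ka}$, and the Hirzebruch surfaces by $\F_n$.
\end{notation}

\section{Preliminaries}

We use two general theorems on surfaces.

\begin{theorem}[{see \cite[Section 54.17]{Stacks}}]
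\label{factor}
If $S\approx S'$, then there is a surface $Z$ with morphisms $Z\to S$ and $Z\to S'$, each of which is a composition of blowups of closed points.
\end{theorem}

The exceptional curve over a closed point $p$ is a projective line over $\ka(p)$. So for each finite extension $\KK/\ka$ the existence of a $\KK$-point is a birational invariant (the Lang--Nishimura lemma), and hence so is the index. Note also that $I(S)$ divides $K_S^2$, since the latter is the degree of a zero-cycle.

\begin{theorem}[{\cite[Theorem 1]{Isk79}}]
\label{mmp}
Every minimal surface is a Mori fibre space.
\end{theorem}

Recall that a conic bundle $S$ has $8-K_S^2$ degenerate geometric fibres, each consisting of two $(-1)$-curves. Next we recall the basic properties of conics.

\begin{theorem}[{Witt, Ch\^atelet; see \cite[Chapters 1 and 5]{GS06}}]
\label{conics}
A conic $C$ over an arbitrary field $\KK$ is determined up to isomorphism by its class $b(C)\in\Br(\KK)$, and $2b(C)=0$. This class is zero if and only if $C$ is trivial, and if and only if $C$ has a closed point of odd degree. The kernel of $\Br(\KK)\to\Br(\KK(C))$ is generated by $b(C)$.
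\end{theorem}

Applying the last assertion to $C_2$ over $\ka(C_1)$, and then to $C_1$ over $\ka$, we get
\begin{equation}
\label{am}
\Am(C_1\times C_2)=\langle b(C_1),b(C_2)\rangle .
\end{equation}

The biregular description of del Pezzo surfaces of degree $8$ is well known (see \cite{CTKM08}, \cite{ShV18}). We include the argument.

\begin{lemma}
\label{forms}
A del Pezzo surface $X$ of degree $8$ with $\rho(X)=2$ is the blowup of $\Pro^2$ at a $\ka$-point or a product of two conics. If $\rho(X)=1$, then $\overline X\cong\Pro^1\times\Pro^1$, the stabilizer of either ruling is $G_\LL$ for a quadratic extension $\LL/\ka$, and $X\cong R_{\LL/\ka}C$ for a conic $C$ over $\LL$.
\end{lemma}

\begin{proof}
The surface $\overline X$ is $\F_1$ or $\Pro^1\times\Pro^1$. In the first case, contracting the unique $(-1)$-curve gives a form of $\Pro^2$ with a $\ka$-point, which is $\Pro^2$. In the second case, a Galois-stable ruling descends to a morphism onto a conic. If $\rho(X)=2$, both rulings are stable and we get $X\to C_1\times C_2$. If $\rho(X)=1$, the rulings are interchanged, and we get $X_\LL\to C$, hence $X\to R_{\LL/\ka}C$. Over $\kka$ the resulting morphism is the product of the two rulings, so it is an isomorphism.
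\end{proof}

We call $\LL$ the \emph{splitting field} of $X$. If $\sigma$ generates $\Gal(\LL/\ka)$, then $X_\LL\cong C\times C^\sigma$ and $R_{\LL/\ka}C\cong R_{\LL/\ka}C^\sigma$.

\begin{corollary}
\label{even}
A pointless del Pezzo surface $X$ of degree $8$ is minimal and has even index. If $\rho(X)=1$, then the conic $C$ is non-trivial and $X(\LL)=\varnothing$.
\end{corollary}

\begin{proof}
We have $\overline X\cong\Pro^1\times\Pro^1$, so $X$ is minimal. If $\rho(X)=2$, then $X$ maps onto a non-trivial conic and therefore has no points of odd degree. If $\rho(X)=1$, then $C(\LL)=X(\ka)=\varnothing$. Thus $X_\LL$ maps onto a non-trivial conic and has no points of odd degree over $\LL$. A point of odd degree on $X$ would give such a point.
\end{proof}

\section{Root systems}

In this section we attach a root system to every surface and see how it changes under birational maps.

Let $N(S)$ be the orthogonal complement of $\Pic(\overline S)^{G_\ka}$ in $\Pic(\overline S)$. It is orthogonal to an ample class, so it is negative definite by the Hodge index theorem. It is orthogonal to $K_S$, so it is even, because $D^2\equiv D\cdot K_S \pmod 2$.

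\begin{definition}
The \emph{root system} of $S$ is $\Phi(S)=\{D\in N(S) : D^2=-2\}$.
\end{definition}

This is a finite, possibly empty, simply laced root system. Its \emph{components} are the connected components of the graph that joins two roots when they are not orthogonal. Each component has exactly one of the types $\tA_n$ ($n\geqslant 1$), $\tD_n$ ($n\geqslant 4$), $\tE_6$, $\tE_7$, $\tE_8$.

\begin{lemma}
\label{blowup}
Let $f\colon Z\to S$ be the blowup of a closed point $p$ of degree $d$, with exceptional curves $E_1,\ldots,E_d$ on $\overline Z$. Then $\Phi(Z)$ is the union of the mutually orthogonal sets $f^*\Phi(S)$ and
$$
\Phi_p=\{E_i-E_j : i\neq j\}.
$$
The set $\Phi_p$ is empty for $d=1$, and is a component of type $\tA_{d-1}$ for $d\geqslant 2$.
\end{lemma}

\begin{proof}
The decomposition $\Pic(\overline Z)=f^*\Pic(\overline S)\oplus\langle E_1,\ldots,E_d\rangle$ is orthogonal and Galois-stable. The group $G_\ka$ permutes the $E_i$ transitively, so the invariants of the second summand are the multiples of $\sum E_i$. Hence
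$$
N(Z)=f^*N(S)\oplus\Big\{\sum a_iE_i : \sum a_i=0\Big\}.
$$
Both summands are even and negative definite, so a class of square $-2$ lies in one of them. Those in the second summand are the $E_i-E_j$.
\end{proof}

\begin{proposition}
\label{key}
Let $S\approx S'$, and let $\Psi$ be a component of $\Phi(S)$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] There is an isometry of $\Psi$ onto a component of $\Phi(S')$ that preserves the stabilizer in $G_\ka$ of each root.
\item[(ii)] There is an extension $\KK/\ka$ of degree $d\geqslant 2$ such that $S(\KK)\neq\varnothing$ and $\Psi$ has type $\tA_{d-1}$. If $d=2$, the roots in $\Psi$ have stabilizer $G_\KK$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $Z$ as in Theorem~\ref{factor}. Pulling back to $Z$ preserves intersection numbers and stabilizers. By Lemma~\ref{blowup} applied along $Z\to S$, the set $\Psi$ is a component of $\Phi(Z)$. By the same lemma applied along $Z\to S'$, it is either a component of $\Phi(S')$, or equal to $\Phi_p$ for a centre $p$ of one of the blowups. In the second case put $\KK=\ka(p)$. The point $p$ lies on a surface birationally equivalent to $S$, so $S(\KK)\neq\varnothing$. If $d=2$, the stabilizer of $E_1-E_2$ is that of $E_1$, which is $G_\KK$.
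\end{proof}

The root systems of Mori fibre spaces are the classical ones.

\begin{lemma}
\label{types}
\begin{itemize}
\item[(i)] If $S$ is a del Pezzo surface with $\rho(S)=1$ of degree $1$, $2$, $3$, $4$, $5$ or $6$, then $\Phi(S)$ has type $\tE_8$, $\tE_7$, $\tE_6$, $\tD_5$, $\tA_4$ or $\tA_2+\tA_1$ respectively.
\item[(ii)] Let $S$ be a conic bundle with $\rho(S)=2$ and $n$ degenerate geometric fibres. If $n\geqslant 4$, then $\Phi(S)$ has type $\tD_n$. If $n=2$, then $S$ is not minimal.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) we have $N(S)=K_S^\perp$, whose roots are described in \cite[\S\S 23 and 25]{Man86}.

In case (ii) let $F$ be the class of a geometric fibre, so that $N(S)=\langle K_S,F\rangle^\perp$. Choose one component $E_i$ in each degenerate fibre. Contracting the $E_i$ gives a morphism $\overline S\to\F_m$, which shows that $F,E_1,\ldots,E_n$ is a basis of $F^\perp$. For $D=aF+\sum a_iE_i$ we have
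$$
D^2=-\sum a_i^2,\qquad D\cdot K_S=-2a-\sum a_i .
$$
Thus $D\mapsto(a_1,\ldots,a_n)$ identifies $\Phi(S)$ with the set of vectors $\pm e_i\pm e_j\in\ZZ^n$, $i\neq j$. For $n\geqslant 4$ this is $\tD_n$.

The assertion for $n=2$ is part of \cite[Theorem 4]{Isk79}; here is a direct proof. There is a section $\Sigma\subset\overline S$ with $\Sigma^2<0$. Indeed, take the proper transform of the negative section of $\F_m$ if $m>0$, and of the section of square $0$ through the image of $E_1$ if $m=0$. An invariant class is a rational combination of $K_S$ and $F$, so it has the same degree on both components of a degenerate fibre. Hence $\Sigma$ is not invariant. If $\Sigma'\neq\Sigma''$ are conjugates of $\Sigma$, then $D=\Sigma'-\Sigma''$ lies in $F^\perp$, and $|a_i|=|D\cdot E_i|\leqslant 1$. Therefore
$$
-2\leqslant D^2=2\Sigma^2-2\,\Sigma'\cdot\Sigma'' ,
$$
which gives $\Sigma^2=-1$ and $\Sigma'\cdot\Sigma''=0$. So the conjugates of $\Sigma$ are disjoint $(-1)$-curves, and they can be contracted over $\ka$.
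\end{proof}

\begin{corollary}
\label{degree}
Let $X$ be a pointless del Pezzo surface of degree $8$, and let $Y\approx X$ be a Mori fibre space. Then either $K_Y^2=8$, or $Y$ is a non-minimal conic bundle with $K_Y^2=6$.
\end{corollary}

\begin{proof}
The index $I(Y)=I(X)$ is even by Corollary~\ref{even}. Apply Proposition~\ref{key} to a component of $\Phi(Y)$, with $S'=X$. In case (i) it has type $\tA_1$, since $N(X)$ has rank at most $1$. In case (ii) it has type $\tA_{d-1}$, where $d$ is divisible by $I(Y)$. So no component has type $\tA_2$, $\tD_n$ or $\tE_n$. Since $K_Y^2$ is even, Lemma~\ref{types} leaves only the two stated possibilities.
\end{proof}

\begin{remark}
By Proposition~\ref{key}, the root system of a rational surface has only components of type $\tA$. With Lemma~\ref{types} this reproves the theorem of Segre, Manin and Iskovskikh that a Mori fibre space with $K_S^2\leqslant 4$ is not rational.
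\end{remark}

\section{Minimal models for the case $\rho(X)=1$}

In this section $X$ and $Y$ are as in Theorem~\ref{rho1}, and $\LL$ is the splitting field of $X$. We first recover the splitting field, and then the conic.

\begin{lemma}
\label{field}
The surface $Y$ is a pointless del Pezzo surface of degree $8$ with $\rho(Y)=1$ and with splitting field $\LL$.
\end{lemma}

\begin{proof}
Let $H_1$ and $H_2$ be the classes of the rulings of $\overline X$. The invariant classes are the multiples of $H_1+H_2$, so $\Phi(X)=\{\pm(H_1-H_2)\}$. These roots have stabilizer $G_\LL$. Since $X(\LL)=\varnothing$ by Corollary~\ref{even}, case (ii) of Proposition~\ref{key} is impossible for $\Psi=\Phi(X)$. Hence $\Phi(Y)$ contains a root with stabilizer $G_\LL$.

By Theorem~\ref{mmp} and Corollary~\ref{degree} we have $K_Y^2=8$, so $\Pic(\overline Y)$ has rank $2$. As $N(Y)\neq 0$, we get $\rho(Y)=1$, and $Y$ is a del Pezzo surface. It is pointless because $X$ is. As for $X$, the stabilizer of its roots is the stabilizer of its rulings, so its splitting field is $\LL$.
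\end{proof}

\begin{proof}[Proof of Theorem~\ref{rho1}]
By Lemmas~\ref{field} and~\ref{forms} and Corollary~\ref{even}, we have $X\cong R_{\LL/\ka}C$ and $Y\cong R_{\LL/\ka}C'$ for non-trivial conics $C$ and $C'$ over $\LL$. Their classes $\beta$ and $\gamma$ have order $2$ in $\Br(\LL)$. Since $X_\LL\approx Y_\LL$, formula \eqref{am} over $\LL$ gives
$$
\langle\beta,\sigma\beta\rangle=\langle\gamma,\sigma\gamma\rangle .
$$
If $\sigma\gamma=\gamma$, this group has a single non-zero element, so $\gamma=\beta$. Otherwise $\gamma$ differs from the $\sigma$-invariant elements $0$ and $\beta+\sigma\beta$, so $\gamma$ is $\beta$ or $\sigma\beta$. In both cases $C'$ is isomorphic to $C$ or to $C^\sigma$. Therefore $Y\cong X$.
\end{proof}

\section{Minimal models for the case $\rho(X)=2$}

In this section we prove Theorem~\ref{rho2} and then deduce Theorem~\ref{rigid}. We begin with forms of Hirzebruch surfaces.

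\begin{lemma}
\label{hirz}
Let $C$ be a non-trivial conic and $n>0$. A form of $\F_n$ that is a conic bundle over $C$ exists if and only if $n$ is even. It is then unique up to isomorphism, minimal, and birationally equivalent to $C\times\Pro^1$.
\end{lemma}

\begin{proof}
Let $\pi\colon S\to C$ be such a form. The negative section $\Sigma$ is unique, so it is defined over $\ka$. Its normal bundle $\mathcal N$ is a line bundle of degree $-n$ on $\Sigma\cong C$. As $\Pic(C)$ is generated by $\omega_C$, the number $n$ is even and $\mathcal N\cong\omega_C^{\otimes n/2}$. The surface $S$ is the projectivization of the middle term of
$$
0\to\mathcal O_C\to\pi_*\mathcal O_S(\Sigma)\to\mathcal N\to 0,
$$
and this sequence splits because $H^1(C,\mathcal N^{-1})=0$. Thus $S\cong\Pro_C(\mathcal O_C\oplus\omega_C^{\otimes n/2})$. Conversely, for even $n$ this surface is a form of $\F_n$, has no $(-1)$-curves over $\kka$, and is birationally equivalent to $C\times\Pro^1$.
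\end{proof}

\begin{proof}[Proof of Theorem~\ref{rho2}]
By Lemma~\ref{forms} we have $X\cong C_1\times C_2$ with at least one factor non-trivial. So $X$ has the shape described in (1) or in (2). By \eqref{am}, the group $\Am(X)$ is $(\ZZ/2\ZZ)^2$ in case (1) and $\{0,b(C)\}$ in case (2).

If the Brauer product $C_3$ exists, then $C_2$ and $C_3$ have the same class over $\ka(C_1)$, so they are isomorphic over that field. Hence $X\approx C_1\times C_3$, and likewise $X\approx C_2\times C_3$ (cf. \cite[Lemma 11]{Kol05}). In particular $C\times C\approx C\times\Pro^1$. Together with Lemma~\ref{hirz}, this shows that all the listed surfaces are minimal models of $X$.

Now let $Y\approx X$ be minimal. By Theorem~\ref{mmp} and Corollary~\ref{degree} we have $K_Y^2=8$. If $\rho(Y)=1$, then Theorem~\ref{rho1} applied to $Y$ gives $X\cong Y$, which is absurd. So $\rho(Y)=2$, and $Y$ is a form of some $\F_n$ fibred over a conic $B$.

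If $n=0$, then by Lemma~\ref{forms} and \eqref{am} the surface $Y$ is a product of two conics whose classes generate $\Am(X)$. These are exactly the products listed. If $n>0$, then $B$ is isomorphic to the negative section of the pointless surface $Y$, so $B$ is non-trivial. By Lemma~\ref{hirz}, $n$ is even and $\Am(X)=\Am(B\times\Pro^1)=\{0,b(B)\}$. So we are in case (2), and $B\cong C$.
\end{proof}

For the last proof we recall some standard facts on Severi--Brauer varieties. There is an exact sequence
$$
0\to\Pic(S)\to\Pic(\overline S)^{G_\ka}\xrightarrow{\ \delta\ }\Am(S)\to 0
$$
(see \cite[Proposition 5.1]{CTKM08}). The morphism given by an invariant base point free class $D$ descends to a morphism from $S$ to a Severi--Brauer variety whose class is $\delta(D)$, up to a sign convention that does not matter here (see \cite{Lied17}). The index of the class $\alpha$ of a Severi--Brauer threefold $P$ divides $4$ and divides the degree of every closed point of $P$. It is at most $2$ exactly when $\alpha$ is the class of a conic, and then $\overline P\cong\Pro^3$ contains a Galois-stable line (see \cite[Chapters 4 and 5]{GS06}, \cite{Kol16}).

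\begin{proof}[Proof of Theorem~\ref{rigid}]
If $X(\ka)\neq\varnothing$, then by Lemma~\ref{forms} the surface $X$ is $\F_1$, $\Pro^1\times\Pro^1$ or $R_{\LL/\ka}\Pro^1$. It is rational, so all four conditions fail. It also contains $\Pro^1_\ka$, and hence has a point of degree exactly $2$ whenever $\ka$ has a quadratic extension.

Let $X$ be pointless. The sum $H_1+H_2$ of the classes of the rulings embeds $X$ into a Severi--Brauer threefold $P$ of class $\alpha=\delta(H_1+H_2)$, so that $\overline X$ is a quadric in $\overline P$. Since $2(H_1+H_2)=-K_X$, we have $2\alpha=0$. If $\rho(X)=1$, then $\Am(X)=\{0,\alpha\}$. If $X\cong C_1\times C_2$, then $\alpha=b(C_1)+b(C_2)$ and $\Am(X)=\{0,b(C_1),b(C_2),\alpha\}$. So (c) says that $\alpha$ is not the class of a conic, that is, $\alpha$ has index $4$.

If (c) holds, then $4$ divides $I(X)$. Also $I(X)$ divides $\deg c_2(X)=4$, so (a) holds. Clearly (a) implies (b). If (c) fails, take a Galois-stable line in $\overline P$. It either descends to a conic lying in $X$, or cuts out a subscheme of length $2$ on $X$. In both cases (b) fails. Thus (a), (b) and (c) are equivalent.

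Suppose that they hold, and let $Y\approx X$ be a Mori fibre space. Then $4$ divides $K_Y^2$, so $K_Y^2=8$ by Corollary~\ref{degree}. Being pointless, $Y$ is not a form of $\F_1$, so it is minimal. If $\rho(X)=1$, then $Y\cong X$ by Theorem~\ref{rho1}. If $\rho(X)=2$, then by (c) we are in case (1) of Theorem~\ref{rho2} with no Brauer product, and again $Y\cong X$.

Suppose that they fail. If $\rho(X)=2$, the Brauer product exists, and Theorem~\ref{rho2} gives a product of conics birationally equivalent to $X$ with a different unordered pair of factors. It is not isomorphic to $X$, since the factors are the bases of the two rulings. If $\rho(X)=1$, take a point of degree $2$ on $X$ and the line $\ell\subset\overline P$ that it spans. This line is Galois-stable, so it does not lie on $\overline X$. The planes through $\ell$ make the blowup of the point a conic bundle with Picard number $2$, which is not isomorphic to $X$. In both cases (d) fails.
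\end{proof}

\begin{remark}
The statement on pointless quadrics from the introduction follows, over any perfect field. If one of the two quadrics has Picard number $1$, apply Theorem~\ref{rho1}. Otherwise each of them is a product of conics with $\alpha=0$. So it has the form $C\times C$, and $C$ is determined by the Amitsur subgroup.
\end{remark}

\begin{thebibliography}{CTKM08}

\bibitem[AB18]{AB18}
A.\,Auel, M.\,Bernardara, \emph{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, Proc. Lond. Math. Soc. 117 (2018), 1--64; arXiv:1511.07576.

\bibitem[CG72]{CG72}
C.\,H.\,Clemens, P.\,A.\,Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem[CTKM08]{CTKM08}
J.-L.\,Colliot-Th\'el\`ene, N.\,A.\,Karpenko, A.\,S.\,Merkurjev, \emph{Rational surfaces and the canonical dimension of $\mathrm{PGL}_6$}, St. Petersburg Math. J. 19 (2008), 793--804.

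\bibitem[ESS25]{ESS25}
A.\,Elagin, J.\,Schneider, E.\,Shinder, \emph{Atomic decompositions for derived categories of $G$-surfaces}, arXiv:2512.05064.

\bibitem[GS06]{GS06}
P.\,Gille, T.\,Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Isk79]{Isk79}
V.\,A.\,Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 19--43.

\bibitem[Isk96]{Isk96}
V.\,A.\,Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.

\bibitem[Kol05]{Kol05}
J.\,Koll\'ar, \emph{Conics in the Grothendieck ring}, Adv. Math. 198 (2005), 27--35; arXiv:math/0305302.

\bibitem[Kol16]{Kol16}
J.\,Koll\'ar, \emph{Severi--Brauer varieties; a geometric treatment}, arXiv:1606.04368.

\bibitem[Lied17]{Lied17}
C.\,Liedtke, \emph{Morphisms to Brauer--Severi varieties, with applications to del Pezzo surfaces}, in: Geometry over nonclosed fields, Springer, 2017; arXiv:1602.07491.

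\bibitem[LSZ20]{LSZ20}
H.-Y.\,Lin, E.\,Shinder, S.\,Zimmermann, \emph{Factorization centers in dimension two and the Grothendieck ring of varieties}, arXiv:2012.04806.

\bibitem[Man86]{Man86}
Yu.\,I.\,Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, 1986.

\bibitem[ShV18]{ShV18}
C.\,Shramov, V.\,Vologodsky, \emph{Automorphisms of pointless surfaces}, arXiv:1807.06477.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, Chapter ``Resolution of Surfaces''.

\bibitem[Tr22]{Tr22}
A.\,Trepalin, \emph{Birational classification of pointless del Pezzo surfaces of degree $8$}, arXiv:2202.11030.

\bibitem[Wad75]{Wad75}
A.\,R.\,Wadsworth, \emph{Similarity of quadratic forms and isomorphism of their function fields}, Trans. Amer. Math. Soc. 208 (1975), 352--358.

\end{thebibliography}

\end{document}
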